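\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\crit}{{2^\sharp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\Ht}{\widetilde H^s}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dv}{div}

\title[Br\'ezis--Nirenberg problems of arbitrary order]{Infinitely many solutions for Br\'ezis--Nirenberg problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem
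$$(-\Delta)^s u=\lambda(-\Delta)^t u+|u|^{\crit-2}u\quad\text{in }\Om,$$
where $\Om\subset\R^n$ is a smooth bounded domain, $0\le t<s<\frac n2$ are real numbers and $\crit=\frac{2n}{n-2s}$. We prove that if $n>6s-4t$ it has infinitely many solutions for every $\lambda>0$, and that their number grows at least linearly with the energy. In particular, the polyharmonic problem of Pucci and Serrin has infinitely many solutions for every $\lambda>0$ and in every smooth bounded domain when $n>6k$. This extends to all orders a theorem of Devillanova and Solimini for the Laplacian. With a suitable superlinear perturbation the same conclusions hold in every dimension $n>2s$. The main step is a compactness theorem for subcritical approximations, whose proof requires no maximum principle and no information on the bubbling profiles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

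Let $\Om\subset\R^n$ be a bounded domain of class $C^\infty$ and let $0\le t<s<\frac n2$ be real numbers. For $\sigma\ge0$ we denote by $(-\Delta)^\sigma$ the Fourier multiplier with symbol $|\xi|^{2\sigma}$, and we set
$$\langle u,v\rangle_\sigma=\int_{\R^n}(-\Delta)^{\frac\sigma2}u\,(-\Delta)^{\frac\sigma2}v\,dx,\qquad [u]_\sigma^2=\langle u,u\rangle_\sigma .$$
Dirichlet conditions are encoded in the space
$$\Ht(\Om)=\big\{u\in H^s(\R^n):\ \supp u\subset\overline\Om\big\},$$
which is a Hilbert space for $\langle\cdot,\cdot\rangle_s$ and equals $H^k_0(\Om)$ when $s=k$ is an integer. Let $\crit=\frac{2n}{n-2s}$ and fix $2<\ell<\crit$ and $\lambda,\kappa\ge0$. We are interested in the number of solutions of
\begin{equation}\label{eq:main}
(-\Delta)^s u=\lambda(-\Delta)^t u+\kappa|u|^{\ell-2}u+|u|^{\crit-2}u\quad\text{in }\Om,\qquad u\in\Ht(\Om).
\end{equation}
The main case is $\kappa=0$. For $\ell\le q\le\crit$ we define
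$$I_q(u)=\frac12[u]_s^2-\frac\lambda2[u]_t^2-\frac\kappa\ell\int_\Om|u|^\ell dx-\frac1q\int_\Om|u|^q dx,\qquad I=I_{\crit}.$$
Solutions of \eqref{eq:main} are understood as critical points of $I$ in $\Ht(\Om)$. They come in pairs $\pm u$. The energy of one standard bubble is
$$E_*=\frac sn S^{\frac n{2s}},\qquad\text{where}\quad S=\inf_{u\in C_c^\infty(\R^n)\setminus\{0\}}\frac{[u]_s^2}{\|u\|_{L^{\crit}}^2}.$$
We assume that at least one of the following two conditions holds:
\begin{equation}\label{cond}
\text{(a)}\quad\lambda>0\ \text{ and }\ n>6s-4t,\qquad\qquad\text{(b)}\quad\kappa>0\ \text{ and }\ \ell>\crit-1 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:mult}
Assume \eqref{cond}. For every integer $N\ge1$, problem \eqref{eq:main} has at least $(n+1)N$ distinct pairs $\pm u$ of solutions such that
$$0<I(u)\le 2NE_* .$$
Moreover, it has a sequence of solutions $(u_j)_j$ with $I(u_j)\to+\infty$.
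\end{theorem}

No symmetry or topological condition is imposed on $\Om$. The parameter $\lambda$ may be arbitrarily small or large, and it may be an eigenvalue of the linear problem. We obtain the solutions as limits of critical points of $I_q$ as $q\uparrow\crit$, by means of the following compactness result.

\begin{theorem}\label{th:comp}
Assume \eqref{cond}. Let $q_\al\in[\ell,\crit]$ with $q_\al\to\crit$, and let $u_\al$ be a critical point of $I_{q_\al}$. If $(u_\al)_\al$ is bounded in $\Ht(\Om)$, then a subsequence converges strongly in $\Ht(\Om)$ to a solution of \eqref{eq:main}.
\end{theorem}

\subsection{Application to polyharmonic problems}

For integer orders Theorem~\ref{th:mult} gives the following.

\begin{corollary}\label{cor:poly}
Let $\Om\subset\R^n$ be a smooth bounded domain and let $0\le m<k$ be integers with $n>6k-4m$. For every $\lambda>0$ the problem
\begin{equation}\label{eq:poly}
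(-\Delta)^k u=\lambda(-\Delta)^m u+|u|^{\frac{4k}{n-2k}}u\quad\text{in }\Om,\qquad u\in H^k_0(\Om),
\end{equation}
has infinitely many solutions, and their energies are unbounded.
\end{corollary}

For $m=0$ this is the problem of Pucci and Serrin \cite{PS}, and the condition is $n>6k$. For $m=k-1$ the condition is $n\ge2k+5$. Thus the clamped plate equation with perturbation $\lambda u$ has infinitely many solutions when $n\ge13$, and the one with perturbation $-\lambda\Delta u$ when $n\ge9$. Case (b) of \eqref{cond} does not restrict the dimension:

\begin{corollary}
Let $\Om\subset\R^n$ be a smooth bounded domain, let $1\le k<\frac n2$ be an integer and let $\max\big(2,\frac{n+2k}{n-2k}\big)<\ell<\frac{2n}{n-2k}$. For every $\kappa>0$ the equation $(-\Delta)^ku=\kappa|u|^{\ell-2}u+|u|^{\frac{4k}{n-2k}}u$ has infinitely many solutions in $H^k_0(\Om)$.
\end{corollary}

\subsection{Discussion of the results}

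When $k=1$, \eqref{eq:poly} is the problem of Br\'ezis and Nirenberg \cite{BN}. Devillanova and Solimini \cite{DS} proved that it has infinitely many solutions for every $\lambda>0$ if $n\ge7$, and sign-changing solutions were then obtained in \cite{SZ}. Their method has been adapted to the $p$-Laplacian \cite{CPY}, to spectral powers of order $s<1$ of the Dirichlet Laplacian \cite{CS,YYY}, and to second-order operators with a nonlocal term \cite{BBD}. All these operators have order at most two. The argument of \cite{DS} compares $|u|$ with the solution of an auxiliary problem. For $s>1$ such a comparison is not available, since the Dirichlet Green's function may change sign (see \cite{GGS}).

For $k\ge2$, existence results for \eqref{eq:poly}, and in some cases a finite number of solutions, can be found in \cite{EFJ,Gaz,GWZ,Gr,PS} and \cite[Chapter 7]{GGS}. For arbitrary real orders and $\kappa=0$, Musina and Nazarov \cite{MN} found a ground state of \eqref{eq:main} when $n\ge4s-2t$ and $\lambda>0$ is below the first eigenvalue. To the best of our knowledge, the existence of infinitely many solutions in a general domain was open for every $s>1$.

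The closest result to Theorem~\ref{th:comp} is due to Carletti and Premoselli \cite{CP}. For integer orders and $n>6k-4m$ they prove uniform $C^{2k}$ bounds for solutions of \eqref{eq:poly} with bounded energy. They also allow $\lambda<0$ and more general lower-order terms, which we do not consider. Their result concerns the exactly critical exponent and does not produce solutions. Theorem~\ref{th:comp} allows subcritical exponents, which is what the min-max construction needs, and it covers all real orders.

We make no claim on the range $n\le6s-4t$ when $\kappa=0$. Some restriction is necessary in Theorem~\ref{th:comp}. For $s=1$ and $t=0$, its conclusion yields infinitely many radial solutions in a ball, whereas for $4\le n\le6$ and small $\lambda$ no radial solution changes sign \cite{ABP}.

\subsection{Strategy of proof and organisation of the paper}

Suppose that the sequence $(u_\al)_\al$ in Theorem~\ref{th:comp} is not compact, and let $\mu_\al$ be the largest scale at which it concentrates by a fixed amount. We dilate $u_\al$ in a ball of radius comparable to $\sqrt{\mu_\al}$. In case (a) the lower-order term then decreases the energy at a rate of order at least $\mu_\al^{2(s-t)}$. We show that the error due to the localisation is $O(\mu_\al^\beta)$, where $\beta<\frac{n-2s}2$ is arbitrary. If $n>6s-4t$ this contradicts the criticality of $u_\al$.

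The subcritical approximation, the splitting of $u_\al$ between two Lebesgue spaces, the radius $\sqrt{\mu_\al}$ and the choice of a dilation centre outside $\Om$ are due to \cite{DS}. The last two are also used for polyharmonic operators in \cite{CP}. Three ingredients allow us to treat every order. First, we define $\mu_\al$ by a frequency threshold, so that no decomposition into bubbles is needed. Second, we replace comparison arguments by a finite resolvent expansion, based on the $L^p$ theory of Grubb \cite{Grubb}. Third, we use a localised Pohozaev \emph{inequality}, which holds in the energy space and involves no boundary traces.

Section~\ref{sec:prelim} collects the linear tools. In Section~\ref{sec:scale} we define $\mu_\al$ and prove the integral estimates. Theorem~\ref{th:comp} is proved in Section~\ref{sec:comp} and Theorem~\ref{th:mult} in Section~\ref{sec:mult}. The two appendices contain the Pohozaev inequality and a Caccioppoli estimate.

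\section{Preliminary results}\label{sec:prelim}

Throughout the paper $B_R$ is the open ball of radius $R$ centred at $0$, and
$$b=\frac{n-2s}2,\qquad\text{so that}\qquad\crit=\frac nb,\qquad b(\crit-2)=2s .$$

\subsection{The Dirichlet problem in $L^p$ spaces}

For $1<p<\infty$ let $H^{\sigma,p}(\R^n)$ be the Bessel potential spaces. Let $X_p$ be the space of elements of $H^{s,p}(\R^n)$ supported in $\overline\Om$, and let $Y_p$ be the space of restrictions to $\Om$ of elements of $H^{-s,p}(\R^n)$. Then $X_2=\Ht(\Om)$ and $Y_p$ is the dual of $X_{p'}$. Since $\Om$ is bounded, both families decrease as $p$ increases. We let $Pu=((-\Delta)^su)|_\Om$.

\begin{proposition}\label{prop:iso}
For every $1<p<\infty$ the map $P:X_p\to Y_p$ is an isomorphism.
\end{proposition}

\begin{proof}
The operator $(-\Delta)^s$ is elliptic of order $2s$, of type $s$ and of factorization index $s$ in the sense of \cite{Grubb}. We apply Theorem~2 of the introduction of \cite{Grubb} with Sobolev exponent $s$, for which the solution space $H_p^{s(s)}(\overline\Om)$ used there is $X_p$. It gives two facts: $P:X_p\to Y_p$ is Fredholm, and every $u\in X_p$ with $Pu\in C^\infty(\overline\Om)$ is the extension by zero of $d^sv$ for some $v\in C^\infty(\overline\Om)$. Here $d$ is a smooth positive function in $\Om$, equal near $\partial\Om$ to the distance to $\partial\Om$.

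In particular an element $u$ of the kernel belongs to $X_2$. Hence $[u]_s^2=\langle Pu,u\rangle=0$, and $P$ is injective for every $p$. Its adjoint is $P:X_{p'}\to Y_{p'}$, which is injective as well. Since its range is closed, $P$ is onto.
\end{proof}

It is convenient to index these spaces by their scaling. For $|\gamma|<b$ we write $X^\gamma=X_p$ and $Y^\gamma=Y_p$, where $\frac np=\frac n2-\gamma$. Thus $X^0=\Ht(\Om)$ and $Y^\gamma$ is the dual of $X^{-\gamma}$. The Sobolev embedding and its dual read
\begin{equation}\label{eq:sob}
X^\gamma\subset L^{\frac n{b-\gamma}}(\Om),\qquad L^{\frac n{n-b-\gamma}}(\Om)\subset Y^\gamma .
\end{equation}

\begin{lemma}\label{lem:map}
Let $\gamma,\gamma'\in(-b,b)$ with $\gamma\le\gamma'\le\gamma+s-t$. There is $C>0$ such that for all $u\in X^\gamma$ and all measurable functions $a$,
\begin{gather*}
\|au\|_{Y^\gamma}\le C\|a\|_{L^{\frac n{2s}}}\|u\|_{X^\gamma},\qquad\|au\|_{Y^{\gamma'}}\le C\|a\|_{L^\infty}\|u\|_{X^\gamma},\\
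\|(-\Delta)^tu\|_{Y^{\gamma'}}\le C\|u\|_{X^\gamma}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:sob} and H\"older's inequality, since $(b-\gamma)+2s=n-b-\gamma$. Let $p$ and $p_1$ be the exponents corresponding to $\gamma$ and $\gamma'$, so that $0\le\frac np-\frac n{p_1}\le s-t$. Then both $L^p(\R^n)$ and $H^{s-2t,p}(\R^n)$ embed into $H^{-s,p_1}(\R^n)$. This gives the other two bounds, because $(-\Delta)^t$ maps $H^{s,p}(\R^n)$ continuously into $H^{s-2t,p}(\R^n)$.
\end{proof}

\subsection{A refined Sobolev inequality}

We fix a radial Schwartz function $\phi$ such that convolution with $\phi$ is a Fourier multiplier whose symbol has compact support, takes values in $[0,1]$ and equals $1$ near $0$. Let $\phi_\mu=\mu^{-n}\phi(\cdot/\mu)$. The inequality of G\'erard, Meyer and Oru \cite{GMO} (see \cite[Theorem 1.43]{BCD}) states that for all $f\in H^s(\R^n)$,
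\begin{equation}\label{eq:GMO}
\|f\|_{L^\crit}\le C\,[f]_s^{1-\frac{2s}n}\Big(\sup_{\mu>0}\mu^b\|\phi_\mu*f\|_{L^\infty}\Big)^{\frac{2s}n}.
\end{equation}

\subsection{Commutators and tails}

Let $\sigma\in\{s,t\}$. The operator $(-\Delta)^\sigma$ is the sum of a pseudodifferential operator with symbol in $S^{2\sigma}_{1,0}$ and of a multiplier with bounded, compactly supported symbol. The latter maps $H^\rho(\R^n)$ to $H^{\rho'}(\R^n)$ for all $\rho,\rho'$. Let $\D$ be a differential operator of order $j\in\{0,1\}$ with coefficients in $C_c^\infty(B_9)$. By the standard calculus \cite[Theorems 18.1.8 and 18.1.13]{Hor}, for every $\rho\in\R$,
\begin{equation}\label{eq:comm}
[(-\Delta)^\sigma,\D]:H^\rho(\R^n)\to H^{\rho-2\sigma-j+1}(\R^n)\quad\text{is bounded.}
\end{equation}
Its norm is at most $C$ times the $C^M$ norm of the coefficients, where $C$ and $M$ depend only on $n,\sigma,\rho$.

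We measure nonlocal effects by
$$\T(f)=\int_{\R^n}\frac{|f(y)|}{(1+|y|)^n}\,dy .$$
Off the diagonal, the kernel of $(-\Delta)^\sigma$ is a constant multiple of $|x-y|^{-n-2\sigma}$, and the constant vanishes if $\sigma$ is an integer. Hence, if $f\in L^1(\R^n)$ has compact support, $0<d\le1$, and $x\in B_9$ is at distance at least $d$ from $\supp f$, then
\begin{equation}\label{eq:tail}
|(-\Delta)^\sigma f(x)|+|\nabla(-\Delta)^\sigma f(x)|\le Cd^{-n-2s-1}\,\T(f).
\end{equation}

\section{Integral estimates for non-compact sequences}\label{sec:scale}

In this section $(u_\al)_\al$ is as in Theorem~\ref{th:comp}, and we assume that it has no strongly convergent subsequence. We write $F_\al\lesssim G_\al$ if $F_\al\le CG_\al$ for all large $\al$, with $C$ independent of $\al$. The equation reads
\begin{equation}\label{eq:lin}
Pu_\al=\lambda(-\Delta)^tu_\al+a_\al u_\al\quad\text{in }\Om,\qquad a_\al=\kappa|u_\al|^{\ell-2}+|u_\al|^{q_\al-2}.
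\end{equation}
The function $a_\al$ vanishes outside $\Om$ and satisfies $0\le a_\al\le(1+\kappa)(1+|u_\al|^{\crit-2})$. So $a_\al$ is bounded in $L^{\frac n{2s}}(\R^n)$ and $a_\al u_\al$ is bounded in $L^{\frac n{n-b}}(\R^n)$.

Passing to a subsequence, we have $u_\al\rightharpoonup u_0$ in $\Ht(\Om)$. Let $z_\al=u_\al-u_0$. By Rellich's theorem $[z_\al]_t\to0$ and $\|z_\al\|_{L^1}\to0$. Testing \eqref{eq:lin} with $z_\al$ gives $[z_\al]_s^2\le C\|z_\al\|_{L^\crit}+o(1)$. Therefore
\begin{equation}\label{eq:nonzero}
\liminf_{\al\to\infty}\|z_\al\|_{L^\crit}>0 .
\end{equation}

\subsection{The concentration scale}

\begin{lemma}\label{lem:scale}
There exist $\eta_0,C_0>0$ with the following property. For every $0<\eta\le\eta_0$ and all large $\al$ there are $\mu_\al>0$, $x_\al\in\R^n$ and a measurable set $F_\al\subset\R^n$ such that $\mu_\al\to0$ and
\begin{gather}
\mu_\al^b\,|\phi_{\mu_\al}*z_\al(x_\al)|=\eta,\label{eq:peak}\\
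|F_\al|\le C_0\eta^{-2}\mu_\al^n,\qquad\|z_\al\|_{L^\crit(\R^n\setminus F_\al)}\le C_0\eta^{\frac{2s}n}.\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta$. The function $g_\al(\mu)=\mu^b\|\phi_\mu*z_\al\|_{L^\infty}$ is continuous on $(0,\infty)$ and satisfies $g_\al(\mu)\le C\mu^{b-n}\|z_\al\|_{L^1}$. By \eqref{eq:GMO} and \eqref{eq:nonzero} there is $\eta_0>0$ such that $\sup g_\al>\eta_0$ for large $\al$. Let $\mu_\al$ be the largest $\mu$ for which $g_\al(\mu)\ge\eta$. Then $g_\al(\mu_\al)=\eta$, and $\mu_\al\to0$ because $\|z_\al\|_{L^1}\to0$. Let
$$z_\al'=\phi_{\mu_\al}*z_\al,\qquad z_\al''=z_\al-z_\al',$$
and let $x_\al$ be a maximum point of $|z'_\al|$. This gives \eqref{eq:peak}.

For $\mu\ge\mu_\al$ we have $\mu^b\|\phi_\mu*z'_\al\|_{L^\infty}\le\|\phi\|_{L^1}g_\al(\mu)$. For $\mu\le\mu_\al$ the same quantity is at most $\|\phi\|_{L^1}g_\al(\mu_\al)$. Both bounds are at most $C\eta$, so \eqref{eq:GMO} yields $\|z'_\al\|_{L^\crit}\le C\eta^{2s/n}$.

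By Plancherel's theorem $\|z''_\al\|_{L^2}\le C\mu_\al^s$. Let $F_\al=\{|z''_\al|>\eta\mu_\al^{-b}\}$. Chebyshev's inequality gives $|F_\al|\le C\eta^{-2}\mu_\al^{2b+2s}=C\eta^{-2}\mu_\al^n$. Finally,
$$\int_{\R^n\setminus F_\al}|z''_\al|^\crit dx\le(\eta\mu_\al^{-b})^{\crit-2}\|z''_\al\|_{L^2}^2\le C\eta^{\crit-2}.$$
Since $\frac{\crit-2}{\crit}=\frac{2s}n$, this proves \eqref{eq:F}.
\end{proof}

\subsection{Splitting of the solutions}

\begin{proposition}\label{prop:split}
Let $0<\beta<b$. There is $\eta\in(0,\eta_0]$ such that, with $\mu_\al$ given by Lemma~\ref{lem:scale}, we can write $u_\al=v_\al+w_\al$ with
\begin{equation}\label{eq:split}
\|v_\al\|_{L^{\frac n{b-\beta}}(\R^n)}\lesssim1,\qquad\|w_\al\|_{L^{\frac n{b+\beta}}(\R^n)}\lesssim\mu_\al^\beta .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $L\ge\frac\beta{s-t}$ and let $\Gamma=\{-\beta\}\cup\{i\beta/L:0\le i\le L\}$. By Proposition~\ref{prop:iso}, Lemma~\ref{lem:map} and a Neumann series, there is $\delta>0$ with the following property. If $\|a\|_{L^{n/2s}}\le\delta$, then $P-a:X^\gamma\to Y^\gamma$ is an isomorphism for every $\gamma\in\Gamma$, and its inverse is bounded independently of $a$. Since the spaces are nested, all these inverses are restrictions of the one for $\gamma=-\beta$.

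For $M>0$ we set
$$a^0_\al=(a_\al-M)_+\mathbf 1_{\Om\setminus F_\al},\qquad a^1_\al=\min(a_\al,M)\mathbf 1_{\Om\setminus F_\al},\qquad f_\al=a_\al u_\al\mathbf 1_{F_\al}.$$
With a constant $C$ independent of $M$, $\eta$ and $\al$, we have
$$a_\al^0\le\big(C+C|u_0|^{\crit-2}-M\big)_+\mathbf 1_\Om+C|z_\al|^{\crit-2}\mathbf 1_{\Om\setminus F_\al}.$$
By \eqref{eq:F} we can thus fix $M$ large and $\eta$ small so that $\|a^0_\al\|_{L^{n/2s}}\le\delta$ for large $\al$. Next, \eqref{eq:sob}, H\"older's inequality and \eqref{eq:F} give
\begin{equation}\label{eq:f}
\|f_\al\|_{Y^{-\beta}}\lesssim\|f_\al\|_{L^{\frac n{n-b+\beta}}}\le|F_\al|^{\frac\beta n}\|a_\al u_\al\|_{L^{\frac n{n-b}}}\lesssim\mu_\al^\beta .
\end{equation}

Let $R_\al=(P-a_\al^0)^{-1}$ and $K_\al=R_\al\big(\lambda(-\Delta)^t+a_\al^1\big)$. Equation \eqref{eq:lin} becomes $u_\al=K_\al u_\al+R_\al f_\al$. Iterating $L$ times, we obtain $u_\al=v_\al+w_\al$ with
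$$v_\al=K_\al^Lu_\al,\qquad w_\al=\sum_{i=0}^{L-1}K_\al^iR_\al f_\al .$$
By Lemma~\ref{lem:map}, $K_\al$ is bounded uniformly in $\al$ from $X^{i\beta/L}$ to $X^{(i+1)\beta/L}$ for $0\le i<L$, and from $X^{-\beta}$ to itself. Hence $\|v_\al\|_{X^\beta}\lesssim\|u_\al\|_{X^0}\lesssim1$, and $\|w_\al\|_{X^{-\beta}}\lesssim\mu_\al^\beta$ by \eqref{eq:f}. We conclude with \eqref{eq:sob}.
\end{proof}

\section{Proof of Theorem \ref{th:comp}}\label{sec:comp}

\subsection{A local estimate at unit scale}

Let $D$ be a smooth bounded domain with outer unit normal $\nu$. Let $\ell\le q\le\crit$ and $\hat\lambda,\hat\kappa,\hat c\in[0,1]$, and define on $\Ht(D)$
\begin{equation}\label{eq:J}
J(U)=\frac12[U]_s^2-\frac{\hat\lambda}2[U]_t^2-\frac{\hat\kappa}\ell\int|U|^\ell dy-\frac{\hat c}q\int|U|^qdy .
\end{equation}
For $j=3,\dots,7$ we fix $\zeta_j\in C_c^\infty(B_{j+1/2})$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $B_j$. We let $\ve_0$ be the constant of Lemma~\ref{lem:cacc}.

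\begin{proposition}\label{prop:local}
Let $U$ be a critical point of $J$ and let $a=\hat\kappa|U|^{\ell-2}+\hat c|U|^{q-2}$. Assume that
\begin{enumerate}
\item[(i)] $\hat\lambda+\|a\|_{L^{n/2s}(B_9\setminus B_1)}\le\ve_0$ and $\T(U)\le1$;
\item[(ii)] there is $\xi\in\R^n$ with $|\xi|\le12$ and $(y-\xi)\cdot\nu(y)\le0$ for all $y\in\partial D\cap B_6$.
\end{enumerate}
Then, with $C$ depending only on $n,s,t,\ell$,
$$\hat\lambda[\zeta_4U]_t^2+\hat\kappa\int|\zeta_4U|^\ell dy\le C\,\T(U)^2 .$$
\end{proposition}

\begin{proof}
Let $Z(y)=\zeta_5(y)(y-\xi)$. By (ii) we have $Z\cdot\nu\le0$ on $\partial D$, and each $C^M$ norm of $Z$ is bounded independently of $\xi$. Let $\D$ and $\mathcal B_\sigma$ be associated with $Z$ as in \eqref{eq:B}. Proposition~\ref{prop:poho} gives
\begin{multline}\label{eq:poho2}
\hat\lambda\,\mathcal B_t(U,U)+\hat\kappa\Big(\frac1\ell-\frac1\crit\Big)\int|U|^\ell\dv Z\,dy\\
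+\hat c\Big(\frac1q-\frac1\crit\Big)\int|U|^q\dv Z\,dy\le\mathcal B_s(U,U).
\end{multline}
We write $U=U_1+\dots+U_5$, where
\begin{gather*}
U_1=\zeta_3U,\qquad U_2=(\zeta_4-\zeta_3)U,\qquad U_3=(\zeta_6-\zeta_4)U,\\
U_4=(\zeta_7-\zeta_6)U,\qquad U_5=(1-\zeta_7)U .
\end{gather*}
The supports of $U_i$ and $U_j$ are at distance at least $\frac12$ when $j\ge i+2$. By (i) and Lemma~\ref{lem:cacc},
\begin{equation}\label{eq:ann}
\|U_2\|_{H^s}+\|U_3\|_{H^s}+\|U_4\|_{H^s}\le C\,\T(U).
\end{equation}
For $\sigma\in\{s,t\}$ we expand
\begin{multline*}
\mathcal B_\sigma(U,U)=\mathcal B_\sigma(\zeta_4U,\zeta_4U)+\mathcal B_\sigma(U_4+U_5,U_4+U_5)\\
+\mathcal B_\sigma(U_3,2U_2+U_3+2U_4)+2\sum_{j\ge i+2}\mathcal B_\sigma(U_i,U_j).
\end{multline*}
We treat the four terms in order. The identities used below are immediate for smooth functions, and they extend to the $U_i$ by mollification and \eqref{eq:Bbound}.

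If $f$ is supported in $B_5$, then $-\D f$ is the derivative at $\ve=0$ of $f_\ve=e^{-b\ve}f(\xi+e^{-\ve}(\cdot-\xi))$. Since $[f_\ve]_\sigma^2=e^{2(s-\sigma)\ve}[f]_\sigma^2$, the first term equals $(s-\sigma)[\zeta_4U]_\sigma^2$. The second term is zero, because $Z$ vanishes near the support of $U_4+U_5$. The third term is $O(\T(U)^2)$ by \eqref{eq:Bbound} and \eqref{eq:ann}. Finally, if the supports of $f$ and $g$ are at distance at least $\frac12$, then \eqref{eq:tail} gives
$$|\langle\D f,g\rangle_\sigma|=\Big|\int_{B_6}f\,\D^*(-\Delta)^\sigma g\,dy\Big|\le C\,\T(f)\T(g).$$
So the last sum is also $O(\T(U)^2)$, and we have shown that
\begin{equation}\label{eq:Bexp}
\mathcal B_\sigma(U,U)=(s-\sigma)[\zeta_4U]_\sigma^2+O\big(\T(U)^2\big).
\end{equation}

We have $\dv Z=n$ in $B_5$ and $U=U_3$ in $\supp Z\setminus B_5$. For $p\in\{\ell,q\}$, Sobolev's inequality, \eqref{eq:ann} and the bound $\T(U)\le1$ therefore yield
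\begin{equation}\label{eq:power}
\int|U|^p\dv Z\,dy\ge n\int_{B_5}|U|^pdy-C\,\T(U)^2 .
\end{equation}
We insert \eqref{eq:Bexp} and \eqref{eq:power} in \eqref{eq:poho2}. The integral of $|U|^q$ over $B_5$ has a nonnegative coefficient because $q\le\crit$, so it can be discarded. The result follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:comp}]
The maps $(q,u)\mapsto I_q(u)$ and $(q,u)\mapsto I_q'(u)$ are continuous on $[\ell,\crit]\times\Ht(\Om)$, so any strong limit of $(u_\al)_\al$ solves \eqref{eq:main}. Assume by contradiction that no subsequence converges strongly. Let $\tau=2(s-t)$ if (a) holds in \eqref{cond}, and $\tau=n-\ell b$ otherwise. Condition \eqref{cond} says that $\tau<b$. We fix $\beta\in(\tau,b)$ and take $\eta,\mu_\al,x_\al$ from Proposition~\ref{prop:split} and Lemma~\ref{lem:scale}.

\smallskip
\noindent\textbf{Step 1: rescaling.} The annuli $\{9^i\sqrt{\mu_\al}<|x-x_\al|<9^{i+1}\sqrt{\mu_\al}\}$, $i\ge0$, are disjoint, and $a_\al$ is bounded in $L^{n/2s}(\R^n)$. Hence there is a radius $r_\al$ such that
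\begin{equation}\label{eq:r}
\sqrt{\mu_\al}\le r_\al\lesssim\sqrt{\mu_\al},\qquad\|a_\al\|_{L^{n/2s}(\{r_\al<|x-x_\al|<9r_\al\})}\le\frac{\ve_0}2 .
\end{equation}
Let $D_\al=r_\al^{-1}(\Om-x_\al)$ and $U_\al(y)=r_\al^bu_\al(x_\al+r_\al y)$. Then $U_\al$ is a critical point of \eqref{eq:J} in $\Ht(D_\al)$, with $q=q_\al$ and
$$\hat\lambda=\lambda r_\al^{2(s-t)}\to0,\qquad\hat\kappa=\kappa r_\al^{n-\ell b}\to0,\qquad\hat c=r_\al^{n-q_\al b}\le1 .$$
This rescaling multiplies the $L^{\frac n{b-\beta}}$ norm by $r_\al^{\beta}$ and the $L^{\frac n{b+\beta}}$ norm by $r_\al^{-\beta}$. The weight $(1+|y|)^{-n}$ belongs to $L^p(\R^n)$ for every $p>1$. Thus \eqref{eq:split} and H\"older's inequality give
\begin{equation}\label{eq:T}
\T(U_\al)\lesssim r_\al^\beta+\Big(\frac{\mu_\al}{r_\al}\Big)^\beta\lesssim\mu_\al^{\beta/2}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: upper bound.} The potential $a$ in Proposition~\ref{prop:local} is $r_\al^{2s}a_\al(x_\al+r_\al\,\cdot)$, and the $L^{n/2s}$ norm is invariant under this scaling. So (i) holds for large $\al$ by \eqref{eq:r} and \eqref{eq:T}.

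If $\partial D_\al\cap B_6$ is empty, (ii) holds with $\xi=0$. Otherwise we pick $y_\al\in\partial D_\al\cap B_6$ and let $\xi=12\,\nu(y_\al)$. Since $r_\al\to0$ and the normal to $\partial\Om$ is uniformly continuous, we have $\nu(y)\cdot\nu(y_\al)\ge\frac12$ on $\partial D_\al\cap B_6$ for large $\al$. Then $(y-\xi)\cdot\nu(y)\le6-6=0$ there, which is (ii).

Let $\tilde u_\al=\zeta_4\big(\frac{\cdot-x_\al}{r_\al}\big)u_\al$. Proposition~\ref{prop:local} and \eqref{eq:T} yield, in the original variables,
\begin{equation}\label{eq:upper}
\lambda[\tilde u_\al]_t^2+\kappa\int|\tilde u_\al|^\ell dx\lesssim\mu_\al^\beta .
\end{equation}

\smallskip
\noindent\textbf{Step 3: lower bound.} For every $f\in L^\crit(\R^n)$ we have $\mu^b\|\phi_\mu*f\|_{L^\infty}\le C\|f\|_{L^\crit}$. The left-hand side tends to $0$ as $\mu\to0$ if $f$ is bounded, and hence for every $f\in L^\crit(\R^n)$ by density. This applies to $u_0$. Moreover $u_\al-\tilde u_\al$ vanishes in the ball of radius $r_\al$ centred at $x_\al$, and $r_\al/\mu_\al\to\infty$. Therefore
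$$\mu_\al^b|\phi_{\mu_\al}*(u_\al-\tilde u_\al)(x_\al)|\le\|u_\al\|_{L^\crit}\|\phi\|_{L^{\frac n{n-b}}(\R^n\setminus B_{r_\al/\mu_\al})}\to0 .$$
With \eqref{eq:peak} we get $|\phi_{\mu_\al}*\tilde u_\al(x_\al)|\ge\frac\eta2\mu_\al^{-b}$ for large $\al$. On the other hand,
$$\|\phi_\mu*f\|_{L^\infty}\le C\mu^{t-\frac n2}[f]_t,\qquad\|\phi_\mu*f\|_{L^\infty}\le C\mu^{-\frac n\ell}\|f\|_{L^\ell}.$$
The first bound is the Cauchy--Schwarz inequality in Fourier variables, which applies since $t<\frac n2$. The second is H\"older's inequality. It follows that
$$[\tilde u_\al]_t^2\gtrsim\mu_\al^{2(s-t)},\qquad\int|\tilde u_\al|^\ell dx\gtrsim\mu_\al^{n-\ell b}.$$
Together with \eqref{eq:upper} this gives $\mu_\al^\tau\lesssim\mu_\al^\beta$. This is impossible, since $\tau<\beta$ and $\mu_\al\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:mult}}\label{sec:mult}

We write $H=\Ht(\Om)$ and $Q(u)=[u]_s^2-\lambda[u]_t^2$. For $\ell\le q\le\crit$ the functional $I_q$ is even and of class $C^2$, and
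$$I_q(u)-\tfrac12I_q'(u)u\ge\big(\tfrac12-\tfrac1\ell\big)\int_\Om|u|^qdx,\qquad I_q(u)-\tfrac1\ell I_q'(u)u\ge\big(\tfrac12-\tfrac1\ell\big)Q(u).$$
We also have $Q(u)\ge\frac12[u]_s^2-C\|u\|_{L^2}^2$ and $\|u\|_{L^2}^2\le|\Om|+\int_\Om|u|^qdx$. Hence
\begin{equation}\label{eq:bdd}
[u]_s^2\le C\big(1+|I_q(u)|+\|I_q'(u)\|\,[u]_s\big),
\end{equation}
with $C$ independent of $q$. In particular $I_q$ satisfies the Palais--Smale condition for $q<\crit$. By \eqref{eq:bdd} and Theorem~\ref{th:comp}, the set
$$\mathcal K_c=\{u\in H:\ I'(u)=0,\ I(u)=c\}$$
is compact for every $c$.

\subsection{Min-max levels}

We denote by $\gen$ the Krasnoselskii genus, with $\gen(\emptyset)=0$, and refer to \cite[Chapter 7]{Rab} for its properties. Since $[\cdot]_t^2$ is weakly continuous on $H$, there is an orthogonal splitting $H=H^-\oplus H^+$ such that $d=\dim H^-$ is finite, $Q\le0$ on $H^-$, and $Q$ is coercive on $H^+$. As $|u|^q\le|u|^\ell+|u|^\crit$, there are $\rho,c_0>0$ such that
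$$I_q\ge c_0\quad\text{on }\Sigma=\{u\in H^+:[u]_s=\rho\},\qquad\text{for all }q\in[\ell,\crit].$$

We use a pseudo-index in the sense of Benci \cite{Benci}. Let $\mathcal H_q$ be the group of odd homeomorphisms of $H$ that fix every point of $\{I_q\le0\}$. For compact symmetric sets $A\subset H$ and integers $j\ge1$ we define
$$\iota_q(A)=\min_{h\in\mathcal H_q}\gen\big(h(A)\cap\Sigma\big),\qquad c_j(q)=\inf_{\iota_q(A)\ge j}\ \max_AI_q .$$
Then $c_0\le c_1(q)\le c_2(q)\le\cdots$. If $h\in\mathcal H_q$ and $\U$ is open and symmetric with $0\notin\overline\U$, the subadditivity of the genus gives
\begin{equation}\label{eq:index}
\iota_q\big(h(A\setminus\U)\big)=\iota_q(A\setminus\U)\ge\iota_q(A)-\gen(\overline\U).
\end{equation}

The next lemma bounds these levels. It uses odd maps from $\mathbb S^n$ into pairs of bubbles; maps of this type appear in \cite{CW,DS2}.

\begin{lemma}\label{lem:upper}
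For every $N\ge1$ we have $\limsup_{q\uparrow\crit}c_{(n+1)N}(q)\le2NE_*$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By the definition of $S$ there is $\omega\in C_c^\infty(B_1)\setminus\{0\}$ such that
$$E(\theta):=\frac{\theta^2}2[\omega]_s^2-\frac{|\theta|^\crit}\crit\int|\omega|^\crit dx\le E_*+\delta\qquad\text{for all }\theta\in\R .$$
Fix $N$ disjoint balls of radius $2R$ in $\Om$, with centres $y_1,\dots,y_N$. For $0<\ve<R/2$ let $\omega_{\ve,x}=\ve^{-b}\omega(\frac{\cdot-x}\ve)$. For $(v,\tau)\in\mathbb S^n\subset\R^n\times\R$ with $\tau\ge0$ we set
$$g_i(v,\tau)=\omega_{\ve,y_i+Rv}-(1-2\tau)_+\,\omega_{\ve,y_i-Rv}.$$
This map is odd on the equator $\{\tau=0\}$. It therefore extends to an odd continuous map $\mathbb S^n\to H$, and then to a map $\R^{n+1}\to H$ which is homogeneous of degree one. On $V=H^-\times(\R^{n+1})^N$ we define the odd continuous map
$$g(e,w_1,\dots,w_N)=e+\sum_{i=1}^Ng_i(w_i).$$
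Each value $g(e,w)$ has the form $e+\sum_l\theta_l\,\omega_{\ve,x_l}$, with at most $2N$ terms in the sum. The $\theta_l$ and $x_l$ do not depend on $\ve$, the points $x_l$ are at mutual distance at least $R$, and $|w|^2\le\sum_l\theta_l^2\le2|w|^2$.

As $\ve\to0$ the functions $\omega_{\ve,x_l}$ tend weakly to $0$ in $H$ and are asymptotically orthogonal. Their supports are disjoint and have measure tending to $0$. Hence, uniformly on bounded subsets of $V$,
\begin{gather*}
I(g(e,w))=I(e)+\sum_lE(\theta_l)+o(1),\\
[g(e,w)]_s^2=[e]_s^2+[\omega]_s^2\sum_l\theta_l^2+o(1).
\end{gather*}
We have $I(e)\le-\frac1\crit\int|e|^\crit dx$ on $H^-$. So $I(e)+\sum_lE(\theta_l)$ is at most $2N(E_*+\delta)$, and it tends to $-\infty$ as $|(e,w)|\to\infty$. We choose a large closed ball $\mathbb B\subset V$ centred at $0$, then $\ve$ small, and then $q$ close to $\crit$. Since $I_q\to I$ uniformly on compact sets, we obtain
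$$I_q\circ g\le2N(E_*+2\delta)\ \text{ on }\mathbb B,\qquad I_q\circ g<0\ \text{ and }\ [g]_s>\rho\ \text{ on }\partial\mathbb B .$$

It remains to show that $A=g(\mathbb B)$ satisfies $\iota_q(A)\ge(n+1)N$. Let $h\in\mathcal H_q$. Since $h\circ g=g$ on $\partial\mathbb B$, the set $O=\{x\in\mathbb B:[h(g(x))]_s<\rho\}$ is an open symmetric neighbourhood of $0$ whose closure lies in the interior of $\mathbb B$. By the Borsuk--Ulam theorem, $\gen(\partial O)=d+(n+1)N$. The $H^-$-component of $h\circ g$ is an odd map into a space of dimension $d$, so its zero set in $\partial O$ has genus at least $(n+1)N$. The odd map $h\circ g$ sends this zero set into $h(A)\cap\Sigma$, which proves the claim.
\end{proof}

\subsection{A deformation which is uniform in the exponent}

We do not have a uniform Palais--Smale condition for $I_q$ as $q\uparrow\crit$. Theorem~\ref{th:comp} nevertheless gives a deformation across an energy interval that does not depend on $q$.

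\begin{lemma}\label{lem:def}
Let $c>0$ and $\gamma=\gen(\mathcal K_c)<\infty$. There exist $\ve>0$ and $q_1\in(\ell,\crit)$ such that for all $q\in(q_1,\crit)$ and $j\ge1$,
$$c_{j+\gamma}(q)<c+\ve\quad\Longrightarrow\quad c_j(q)\le c-\ve .$$
\end{lemma}

\begin{proof}
Let $\U_r$ be the open $r$-neighbourhood of $\mathcal K_c$, which is empty if $\mathcal K_c$ is. For small $r$ we have $0\notin\overline{\U_{2r}}$ and $\gen(\overline{\U_{2r}})=\gamma$. We claim that, if $r$ is small enough, there are $\delta\in(0,c)$ and $q_1<\crit$ such that for $q\in(q_1,\crit)$ and $|I_q(u)-c|\le\delta$,
\begin{equation}\label{eq:grad}
I_q'(u)\ne0\ \text{ if }u\notin\U_r,\qquad\|I_q'(u)\|\ge\delta\ \text{ if }u\in\overline{\U_{2r}}\setminus\U_r .
\end{equation}
The first property follows by contradiction from \eqref{eq:bdd} and Theorem~\ref{th:comp}. If the second fails, there are $q_\al\to\crit$ and $u_\al\in\overline{\U_{2r}}\setminus\U_r$ with $I_{q_\al}(u_\al)\to c$ and $I_{q_\al}'(u_\al)\to0$. Along a subsequence, $u_\al$ stays within distance $3r$ of a fixed point of $\mathcal K_c$ and converges weakly to some $u$. Thus $z_\al=u_\al-u$ satisfies $[z_\al]_s\le6r$, and $|z_\al|\rightharpoonup0$ in $L^\crit(\Om)$. From $I_{q_\al}'(u_\al)z_\al\to0$ we get
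$$[z_\al]_s^2\le C\int_\Om\big(1+|u|^{\crit-1}+|z_\al|^{\crit-1}\big)|z_\al|\,dx+o(1)\le C(6r)^{\crit-2}[z_\al]_s^2+o(1),$$
where $C$ does not depend on $r$. For small $r$ this forces $z_\al\to0$ in $H$. Then $u\in\mathcal K_c\setminus\U_r$, which is absurd. This proves \eqref{eq:grad}.

Let $\ve=\min(\frac\delta2,\frac{\delta r}4)$ and fix $q\in(q_1,\crit)$. By \eqref{eq:grad} and the Palais--Smale condition, there is $\delta_q>0$ such that $\|I_q'\|\ge\delta_q$ on $\{|I_q-c|\le\delta\}\setminus\U_r$. Let $\chi\in C_c^\infty((c-\delta,c+\delta))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[c-\ve,c+\ve]$. The vector field
$$-\chi(I_q)\,\frac{\nabla I_q}{\max(\|\nabla I_q\|,\delta_q)}$$
is odd, locally Lipschitz and bounded by $1$, and it vanishes on $\{I_q\le0\}$. Its flow at time $2\ve/\delta_q$ is therefore an element $h$ of $\mathcal H_q$.

Consider a trajectory starting in $\{I_q\le c+\ve\}\setminus\U_{2r}$. It cannot reach $\U_r$ while $I_q>c-\ve$. Indeed, by \eqref{eq:grad}, crossing $\overline{\U_{2r}}\setminus\U_r$ would lower $I_q$ by at least $\delta r>2\ve$. Hence $I_q$ decreases at rate at least $\delta_q$ until it reaches $c-\ve$, and
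$$h\big(\{I_q\le c+\ve\}\setminus\U_{2r}\big)\subset\{I_q\le c-\ve\}.$$
If $c_{j+\gamma}(q)<c+\ve$, we pick $A\subset\{I_q\le c+\ve\}$ with $\iota_q(A)\ge j+\gamma$. By \eqref{eq:index} the set $h(A\setminus\U_{2r})$ is admissible for $c_j(q)$, so $c_j(q)\le c-\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
By Lemma~\ref{lem:upper} and a diagonal argument there is a sequence $q_\al\uparrow\crit$ such that $c_j=\lim_\al c_j(q_\al)$ exists for every $j\ge1$. These limits satisfy
$$0<c_0\le c_1\le c_2\le\cdots,\qquad c_{(n+1)N}\le2NE_* .$$
By Lemma~\ref{lem:def}, for every $c>0$ there is $\ve>0$ such that for all $j\ge1$,
\begin{equation}\label{eq:LS}
c_{j+\gen(\mathcal K_c)}\le c\quad\Longrightarrow\quad c_j\le c-\ve .
\end{equation}
Taking $c=c_j$ in \eqref{eq:LS} shows that $\mathcal K_{c_j}$ is not empty. If $c_j=c_{j+1}$, it shows that $\gen(\mathcal K_{c_j})\ge2$, so that $\mathcal K_{c_j}$ is infinite. Thus the levels $c_1,\dots,c_{(n+1)N}$ carry at least $(n+1)N$ pairs of solutions, whether or not they are distinct.

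Finally, if $c=\sup_jc_j$ were finite, \eqref{eq:LS} would give $c_j\le c-\ve$ for all $j$, which is impossible. Hence $c_j\to+\infty$.
\end{proof}

\appendix

\section{A Pohozaev inequality in the energy space}

Let $Z\in C_c^\infty(B_9;\R^n)$. For $\sigma\in\{s,t\}$ and $f,g\in C_c^\infty(\R^n)$ we define
\begin{equation}\label{eq:B}
\D=Z\cdot\nabla+\frac bn\dv Z,\qquad\mathcal B_\sigma(f,g)=-\frac12\big(\langle\D f,g\rangle_\sigma+\langle f,\D g\rangle_\sigma\big).
\end{equation}
Let $\D^*$ be the $L^2$ adjoint of $\D$. The form $-2\mathcal B_\sigma$ is represented by the operator
$$(-\Delta)^\sigma\D+\D^*(-\Delta)^\sigma=[(-\Delta)^\sigma,\D]-\frac{2s}n(\dv Z)(-\Delta)^\sigma .$$
By \eqref{eq:comm} this operator maps $H^\sigma(\R^n)$ continuously into $H^{-\sigma}(\R^n)$. So $\mathcal B_\sigma$ extends to $H^s(\R^n)$, with
\begin{equation}\label{eq:Bbound}
|\mathcal B_\sigma(f,g)|\le C\|Z\|_{C^M}\|f\|_{H^s}\|g\|_{H^s},
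\end{equation}
where $C$ and $M$ depend only on $n,s,t$.

The next result rests on a one-sided variation. For global dilations of star-shaped domains, a one-sided argument of this kind was used for nonlocal equations in \cite{RS}.

\begin{proposition}\label{prop:poho}
Let $D$ be a smooth bounded domain and let $U\in\Ht(D)$ be a critical point of the functional $J$ in \eqref{eq:J}. If $Z\cdot\nu\le0$ on $\partial D$, then \eqref{eq:poho2} holds.
\end{proposition}

\begin{proof}
Let $\Phi_\ve$ be the flow of $Z$ and let
$$T_\ve f=(\det\nabla\Phi_{-\ve})^{b/n}\,f\circ\Phi_{-\ve}.$$
This is a strongly continuous group on $H^s(\R^n)$, and $\partial_\ve T_\ve f=-\D T_\ve f$ for $f\in C_c^\infty(\R^n)$. Let $U_\ve=T_\ve U$. By density and \eqref{eq:Bbound},
$$U_\ve-U=-\int_0^\ve\D U_\tau\,d\tau\ \text{ in }H^{s-1}(\R^n),\qquad[U_\ve]_\sigma^2-[U]_\sigma^2=2\int_0^\ve\mathcal B_\sigma(U_\tau,U_\tau)\,d\tau .$$
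For $p\in\{\ell,q\}$ a change of variables gives
$$\int|U_\ve|^pdy=\int|U|^p(\det\nabla\Phi_\ve)^{1-p/\crit}dy .$$
Therefore $\ve\mapsto J(U_\ve)$ is differentiable at $0$, and its derivative there is the right-hand side of \eqref{eq:poho2} minus the left-hand side. We show that this derivative is nonnegative.

Since $Z\cdot\nu\le0$ on $\partial D$, we have $\Phi_\ve(\overline D)\subset\overline D$ for $\ve\ge0$. So $h_\ve=U_\ve-U$ belongs to $\Ht(D)$ for $\ve\ge0$, and $J'(U)h_\ve=0$. Moreover $[h_\ve]_s\to0$ and $\|h_\ve\|_{H^{s-1}}=O(\ve)$. Since $\ell,q>2$, Taylor's formula gives
$$J(U_\ve)-J(U)\ge\Big(\frac12-o(1)\Big)[h_\ve]_s^2-\mathcal Q(h_\ve),$$
where
$$\mathcal Q(h)=\frac{\hat\lambda}2[h]_t^2+C\int\big(|U|^{\ell-2}+|U|^{q-2}\big)h^2dy .$$
The weight in this integral belongs to $L^{n/2s}(D)$, so $\mathcal Q$ is weakly sequentially continuous on $\Ht(D)$. Hence there is a constant $C_U$ such that
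$$\mathcal Q(h)\le\tfrac14[h]_s^2+C_U\|h\|_{H^{s-1}}^2\qquad\text{for all }h\in\Ht(D).$$
Otherwise we would find $h_i$ with $[h_i]_s=1$, $\|h_i\|_{H^{s-1}}\to0$ and $\mathcal Q(h_i)\ge\frac14$, although such a sequence tends weakly to $0$. It follows that $J(U_\ve)-J(U)\ge-C\ve^2$ for small $\ve>0$. Dividing by $\ve$ and letting $\ve\downarrow0$ concludes the proof.
\end{proof}

\section{A Caccioppoli estimate}

\begin{lemma}\label{lem:cacc}
There is $\ve_0\in(0,1)$, depending only on $n,s,t$, with the following property. Let $D$ be a smooth bounded domain, $\hat\lambda\ge0$ and $a\in L^{n/2s}(\R^n)$. Let $U\in\Ht(D)$ satisfy
$$\langle U,\varphi\rangle_s=\hat\lambda\langle U,\varphi\rangle_t+\int aU\varphi\,dy\qquad\text{for all }\varphi\in\Ht(D).$$
If $\hat\lambda+\|a\|_{L^{n/2s}(B_9\setminus B_1)}\le\ve_0$, then for every $\chi\in C_c^\infty(\{2<|y|<8\})$,
$$\|\chi U\|_{H^s}\le C\,\T(U),$$
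where $C$ depends only on $n,s,t$ and $\chi$.
\end{lemma}

\begin{proof}
For $i\ge0$ let $A_i=\{1+2^{-i}<|y|<9-2^{-i}\}$. We choose $\chi_i\in C_c^\infty(A_{2i+1})$ with $0\le\chi_i\le1$, $\chi_i=1$ on $A_{2i}$ and $\|\chi_i\|_{C^j}\le C_j4^{ij}$ for all $j$. The supports of $\chi_i$ and $1-\chi_{i+1}$ are at distance at least $4^{-i-1}$. Let $N_i=\|\chi_iU\|_{H^s}$. Since $\chi=\chi\chi_0$, it suffices to bound $N_0$. Below, $K\ge1$ denotes a constant depending only on $n,s,t$, which we enlarge finitely many times. We have the crude bound $N_i\le K^{i+1}\|U\|_{H^s}$.

For $\sigma\in\{s,t\}$,
$$[\chi_iU]_\sigma^2-\langle U,\chi_i^2U\rangle_\sigma=\big\langle[(-\Delta)^\sigma,\chi_i]U,\ \chi_iU\big\rangle_{H^{-s},H^s},$$
and
$$[(-\Delta)^\sigma,\chi_i]U=[(-\Delta)^\sigma,\chi_i](\chi_{i+1}U)-\chi_i(-\Delta)^\sigma\big((1-\chi_{i+1})U\big).$$
By \eqref{eq:comm} and \eqref{eq:tail}, the $H^{-s}$ norm of the last expression is at most $K^{i+1}\big(\|\chi_{i+1}U\|_{H^{s-1}}+\T(U)\big)$. We test the equation with $\chi_i^2U\in\Ht(D)$. H\"older's and Sobolev's inequalities give
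$$[\chi_iU]_s^2\le C\ve_0N_i^2+2K^{i+1}\big(\|\chi_{i+1}U\|_{H^{s-1}}+\T(U)\big)N_i .$$
Since $\chi_iU$ is supported in $B_9$, we have $N_i\le C[\chi_iU]_s$. If $\ve_0$ is small we therefore get
\begin{equation}\label{eq:iter}
N_i\le K^{i+1}\big(\|\chi_{i+1}U\|_{H^{s-1}}+\T(U)\big).
\end{equation}

Splitting frequencies at $|\xi|=R\ge1$ shows that
$$\|f\|_{H^{s-1}}\le R^{-1}\|f\|_{H^s}+CR^{s+\frac n2}\|f\|_{L^1}.$$
Let $\theta\in(0,1)$. We apply this to $f=\chi_{i+1}U$ with $R=K^{i+1}/\theta$, and we use $\|\chi_{i+1}U\|_{L^1}\le C\T(U)$. Then \eqref{eq:iter} becomes
$$N_i\le\theta N_{i+1}+C_\theta K_1^{i+1}\T(U),\qquad K_1=K^{1+s+\frac n2}.$$
The constant $K_1$ does not depend on $\theta$, so we may take $\theta=\frac1{2K_1}$. Iterating, we find $N_0\le\theta^iN_i+2C_\theta K_1\T(U)$ for every $i$. By the crude bound $\theta^iN_i\to0$, and the lemma follows.
\end{proof}

\end{document}
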